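# Exact fractal Weyl law for the strongly kicked rotator with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-lived resonances of the quantum Chirikov standard map with a sharp absorbing boundary are counted rigorously when the kick strength $K$ is large and $\ln(1/\hbar)$ is at most a suitable power of $K$. For absorption border $a=\pi A/K$, with $A$ odd, and matrix size $N=2K^m$, there are exactly $2A^m\sim2(N/2)^{d-1}$ of them. The dimension $d$ of the classical repeller can take any limiting value between $1$ and $5/3$. All their escape rates approach the classical rate, and a second gap separates them from the rest of the spectrum. For a fixed momentum window, an exact count holds for most $\hbar$ in a similar range.

---

In a closed system the Weyl law assigns one eigenstate to each Planck cell of phase space. In an open chaotic system the long-lived resonances are tied to orbits that never escape, and their number is expected to reflect the dimension of this set [1,2]. For a map with one degree of freedom the prediction is
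$$N_\gamma\propto\hbar^{-(d-1)}. \tag{1}$$
Here $N_\gamma$ counts resonances with escape rate below a bound $\gamma_b$, and $d$ is the dimension of the repeller of orbits that survive in the future.

Shepelyansky [3] tested (1) numerically for the kicked rotator with absorption [4]. He also found that the distribution of escape rates has a gap ending in a peak at the classical rate $\gamma_c$. A heuristic explanation of (1) by the Ehrenfest time is given in [5]. Upper bounds of the form (1) are proved for smooth hyperbolic maps [6] and have been refined in narrow bands [7–9]. A matching lower bound requires the existence of many eigenvalues of a strongly non-normal matrix. The only case known to me is the explicitly solvable Walsh model of the baker map [10]; see [11] for a recent account. For the usual quantization of certain special baker maps, Dyatlov and Jin [7] conjectured a band structure that would give the law.

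Here I prove an exact count, the gap and the peak for the matrix studied in [3], with no smoothing of the boundary and no added randomness. The result reaches $\hbar$ as small as $\exp(-K^\kappa)$ for some $\kappa>0$. It does not reach the limit $\hbar\to0$ at fixed $K$.

The proof uses the large-$K$ coding of orbits due to Aubry and Abramovici [12], and the propagation of WKB states along symbolic histories as in [13]. It shows that a matrix similar in structure to the Walsh model dominates the true evolution. The special role of a unitary Fourier block is suggested by [7,10]. Isolating a spectral band by a dominant block is familiar from the work of Faure and Tsujii [14].

The evolution operator is
$$U=P\,e^{-ih\hat n^2/4}\,e^{-i(K/h)\cos\theta}\,e^{-ih\hat n^2/4}, \tag{2}$$
where $h=\hbar$ and $P$ projects on the space $\mathcal H$ of states with $|n|\le N/2$. In terms of $p=hn$, the window is $|p|\le w=hN/2=aK/2$, where $a$ is the absorption border of [3]. An eigenvalue $\lambda$ has escape rate $\gamma=-2\ln|\lambda|$. On $\mathcal H$, the operator $U$ is unitarily equivalent to
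$$M=Pe^{-i(K/h)\cos\theta}D,\qquad D=e^{-ih\hat n^2/2}.$$
The corresponding classical map is $\bar\theta=\theta+p$, $\bar p=p+K\sin\bar\theta$. It differs from the symmetric map of [3] by a shear that preserves $p$.

I assume throughout that $A/K$ is small and that
$$|w-\pi A/2|\le\pi/4,\qquad A=2J+1\ge3, \tag{3}$$
with $J$ an integer. Put $\eta=1/K+A^2/K^2$. The letters $c,C$ and the symbol $O(\cdot)$ refer to absolute constants unless stated otherwise.

Consider first the classical repeller. Surviving points lie close to $\theta_+=0$ or $\theta_-=\pi$, on curves $\theta=\theta_\sigma+\varphi'(p)$. Let $\mathcal P$ be the convex set of functions $\varphi$ holomorphic in $\mathbb D=\{|p|<8w\}$ with $|\varphi'|\le12w/K$. Cauchy's estimate gives $|\varphi''(q)|\le3/K$ for $|q|\le3w$.

For $\varphi\in\mathcal P$, $\sigma=\pm1$, $p\in\mathbb D$ and complex $|\xi|\le2w$, consider the equations
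$$x=\sigma\arcsin\frac{p-q}{K},\qquad q=\xi+x-\varphi'(q). \tag{4}$$
By contraction they have a unique solution with $|q-\xi|\le1$. It depends holomorphically on the data and satisfies $|q|\le3w$ and $|x|\le12w/K$. Define
$$G_{\sigma,\xi}\varphi(p)=\varphi(q)+q^2/2-q(x+\xi)+px+\sigma K\cos x .$$
Equations (4) say that the right side is stationary in $(q,x)$. Hence $(G\varphi)'=x$, so $G$ preserves $\mathcal P$. Moreover,
$$q=\xi+O(w/K),\qquad q'(p)=\frac1{1+\sigma K(1+\varphi''(q))\cos x}=\frac\sigma K\,e^{O(\eta)}. \tag{5}$$

Let $q_\tau$ solve (4) for the phase $(1-\tau)\varphi_0+\tau\varphi_1$. Stationarity also gives
$$(G\varphi_1-G\varphi_0)(p)=\int_0^1(\varphi_1-\varphi_0)(q_\tau(p))\,d\tau . \tag{6}$$
Differentiating (6) yields a *contraction rule*. If the same $r$ maps $G$ are applied to two phases, the derivative of their difference becomes an average of its earlier values times factors $(\prod\sigma)K^{-r}e^{O(r\eta)}$. For real data these factors are real and have one sign.

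A word of length $\ell$ is $u=(\sigma_0;j_1,\dots,j_\ell)$ with integers $|j_r|\le J$. Put $\sigma_r=(-1)^{j_r}\sigma_{r-1}$ and $\sigma(u)=\sigma_\ell$. The set $\mathcal W_\ell$ of such words has $2A^\ell$ elements. For a real initial momentum $|p_0|\le w$, define
$$\varphi^{p_0}_\sigma(p)=(p-p_0)x+\sigma K\cos x,\qquad x=\sigma\arcsin\frac{p-p_0}K,$$
$$\varphi_u^{p_0}=G_{\sigma_\ell,\pi j_\ell}\cdots G_{\sigma_1,\pi j_1}\varphi^{p_0}_{\sigma_0},\qquad \varphi_u=\varphi_u^0 .$$

Suppose that $u\ne\tilde u$ have the same length $\ell$ and the same final sign, and let $r$ be the last place where their letters differ. By (4) and (5), after step $r$ the derivatives of the two phases differ by $-\sigma_r\pi(j_r-\tilde j_r)K^{-1}e^{O(w/K)}$. The contraction rule gives
$$(\varphi_u^{p_0}-\varphi_{\tilde u}^{\tilde p_0})'=\pm\pi(j_r-\tilde j_r)K^{r-\ell-1}e^{O(w/K+\ell\eta)}. \tag{7}$$
This holds on $[-w,w]$ for every $\ell$, and in $\mathbb D$ when $\ell\eta$ is small.

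**Lemma 1.** *The classical escape rate and the upper and lower box dimensions of the repeller satisfy*
$$\gamma_c=\ln\frac KA+O(\eta),\qquad d=1+\frac{\ln A+O(\eta)}{\ln K}. \tag{8}$$

*Proof.* Take a point with momentum $q$ in the window, on the curve $\theta_\sigma+\varphi'$. It stays in the window after one step exactly when (4) holds with $|p|\le w$, with $\xi=\pi j$ for an integer $j$, and with new sign $(-1)^j\sigma$. By (3) and (5), the possible letters are precisely $|j|\le J$.

By induction, the points of the window whose preceding $\ell+1$ momenta also lie in it fill the curves $\theta=\theta_{\sigma(u)}+(\varphi_u^{p_0})'(p)$, with $u\in\mathcal W_\ell$ and $|p_0|\le w$. These curves form $2A^\ell$ strips of full height and bounded slope. By the contraction rule the strips have width $2wK^{-\ell-1}e^{O((\ell+1)\eta)}$. By (7) they are at least $cK^{-\ell}e^{-C\ell\eta}$ apart.

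Each strip meets the limiting set at every height. Computing the area and counting boxes gives (8) for the set surviving in the past. The reflection $\theta\to-\theta$ conjugates the symmetric map to its inverse, so (8) also holds for the future. ∎

The quantum count is governed by a matrix of size $A$. For an integer $m$, put
$$t=\frac{\pi^2}{hK^m},\qquad F(t)=\big(e^{itjj'}\big)_{|j|,|j'|\le J}.$$
Let $s$ and $S$ be the smallest and largest singular values of $F(t)$, and set
$$\epsilon=(1+tA^2)\,m\eta,\qquad \mu=\big(\epsilon S+AK^{-5/12}\big)\,S/s^2 .$$

**Theorem.** *There are absolute constants $c_0,C_0,m_0>0$, with $C_0c_0<1/2$, for which the following holds. Assume (3), $m\ge m_0$, $1/A\le t\le K$ and $\mu\le c_0$. Then exactly $2A^m$ eigenvalues of $U$, counted with algebraic multiplicity, satisfy $\sqrt K|\lambda|>C_0\mu s$. They lie in the ring*
$$(1-C_0\mu)s\le\sqrt K|\lambda|\le(1+C_0\mu)S, \tag{9}$$
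*and their mean escape rate is $\ln K-\frac2A\ln|\det F(t)|+O(\mu)$.*

Since $s\le\sqrt A\le S$, the hypotheses imply
$$m\eta\le\epsilon\le\mu s/S,\quad A\le c_0^2K^{5/6},\quad \mu s^2\ge A^{3/2}K^{-5/12},\quad h\le\pi^2K^{1-m}. \tag{10}$$

The proof has three parts. I first lift $M$ to an auxiliary operator acting on WKB amplitudes. I then estimate the overlaps of the WKB states, which is needed to transfer eigenvalues back to $M$. Finally I find the dominant invariant subspace of the auxiliary operator.

Put $\delta=h^{23/24}$. Choose a smooth even function $\chi$, monotone on each half-line, with $\chi=1$ for $|p|\le w-\delta$, $\chi=0$ for $|p|\ge w$, and $\chi^{(r)}=O_r(\delta^{-r})$. It enters only the trial states, and the projector $P$ remains sharp. Define $[\sigma,\varphi,b]\in\mathcal H$ by
$$[\sigma,\varphi,b]_n=h^{1/2}\chi(hn)\,\sigma^n\,b(hn)\,e^{-i\varphi(hn)/h}.$$
Here $\varphi\in\mathcal P$ is real on the real axis, and $b$ is holomorphic in $|p|<4w$ with supremum $\|b\|_\infty$. Write $O_1(\cdot)$ for an error in the $\ell^1$ norm, and $\delta_n$ for the momentum basis.

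**Lemma 2.** *Let $\sigma'=(-1)^j\sigma$ and $\omega_{\sigma'}=e^{i\pi(\sigma'-1)/4}$, and let $q(p)$ be the solution of (4) for $(\sigma',\pi j)$. Then*
$$M[\sigma,\varphi,b]=\sum_{|j|\le J}\big[\sigma',\,G_{\sigma',\pi j}\varphi,\ \omega_{\sigma'}(\sigma'q')^{1/2}\,b\circ q\big]+O_1\big(K^Ch^{11/24}\|b\|_\infty\big). \tag{11}$$
*There are also holomorphic amplitudes $b_{\sigma,n}$, bounded by $K^{-1/2}$ in $\mathbb D$, such that*
$$M\delta_n=\sum_{\sigma=\pm1}[\sigma,\varphi_\sigma^{hn},b_{\sigma,n}]+O_1(K^Ch^{11/24}). \tag{12}$$

*Proof.* I use the stationary phase formula [15, Theorem 7.7.5]. For a real phase $\Phi$ with one critical point,
$$\int g\,e^{i\Lambda\Phi}=\Big(\frac{2\pi}{\Lambda|\Phi''|}\Big)^{1/2}e^{i\pi\,\mathrm{sgn}(\Phi'')/4}\,g\,e^{i\Lambda\Phi}\Big|_{\Phi'=0}+O(\Lambda^{-3/2}).$$
The error is uniform when $g$ is supported in a fixed interval, $|\Phi''|$ is bounded below there, and finitely many derivatives of $g$ and $\Phi'$ are bounded.

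Normalize $\|b\|_\infty=1$ and let $\psi=[\sigma,\varphi,b]$. Let $\zeta$ be a smooth even cutoff, equal to $1$ for $|x|\le1/8$ and supported in $|x|\le1/4$. In a matrix element of the kick between two states of the window, the phase has no critical point away from $0$ and $\pi$, because $2w/K$ is small. Integration by parts shows that this region contributes $O(h^5)$. Up to a negligible error, therefore,
$$(M\psi)_n=\sum_{\sigma'}\frac{\sigma'^n}{2\pi}\int\zeta(x)\,e^{-i(px+\sigma'K\cos x)/h}\,(D\psi)(\theta_{\sigma'}+x)\,dx,\qquad p=hn. \tag{13}$$
Poisson summation gives
$$(D\psi)(\theta_{\sigma'}+x)=h^{-1/2}\sum_{(-1)^j=\sigma\sigma'}\int\chi(q)b(q)\,e^{i[q(x+\pi j)-q^2/2-\varphi(q)]/h}\,dq .$$

For $|j|\le J$ there is one critical point $q_j(x)$, within $1/3$ of $\pi j$. Isolate it by a smooth cutoff equal to $1$ on $|q-\pi j|\le1/2$ and supported in $|q-\pi j|\le3/4$. On this interval $\chi=1$ by (3).

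In the remaining integrals, including all those with $|j|>J$, the derivative of the phase has modulus at least $c(1+|q-\pi j|)$. Each integration by parts gains $h/\delta=h^{1/24}$ and one inverse power of $1+|q-\pi j|$. After 48 of them, these integrals sum to $O(wh^2)$.

Let $\Psi_j(x)$ be the critical value, so that $\Psi_j'=q_j$ and $\Psi_j''=(1+\varphi'')^{-1}$. Uniformly for $|x|\le1/4$,
$$(D\psi)(\theta_{\sigma'}+x)=\sqrt{2\pi}\,e^{-i\pi/4}\sum_{\substack{|j|\le J\\(-1)^j=\sigma\sigma'}}\frac{b(q_j)}{\sqrt{1+\varphi''(q_j)}}\,e^{i\Psi_j/h}+O(wh).$$
By Parseval's identity, the last error contributes $O(wh)$ in $\ell^2$ to (13). Since $\dim\mathcal H\le Cw/h$, it contributes $O_1(K^Ch^{1/2})$.

Now apply stationary phase in $x$, with $\Lambda=K/h$. The normalized phase has second derivative $\sigma'\cos x+O(1/K)$, and its critical point is given by (4). Using (5), the leading term is the one in (11) without the factor $\chi(p)$. The error is $O(h^{3/2})$ for each $j$ and $n$, hence $O_1(K^Ch^{1/2})$ in total. Inserting $\chi(p)$ changes $O(h^{-1/24})$ entries of size $O(h^{1/2})$ for each $j$. This proves (11).

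For (12) only the $x$ integral is needed. It gives $b_{\sigma,n}=(2\pi K\cos x)^{-1/2}$ times a constant of modulus one. ∎

Iterating (11) makes the words longer. To close the iteration, I drop the oldest letter and absorb the change of phase into the amplitude. Let $u^+$ be $u$ without its first letter, starting from the sign $\sigma_1$. Let $u^-$ be $u$ without its last letter. Put $\Delta_u=\varphi_u-\varphi_{u^+}$.

For a word of length one, with $\xi=\pi j_1$, equations (4) and (5) give $\Delta_u'=-\sigma_1K^{-1}(\xi+O(w\eta))$. For $u\in\mathcal W_m$ the contraction rule then gives $\Delta_u'=-\varsigma K^{-m}(\xi+O(mw\eta))$, where $\varsigma=\sigma_1\cdots\sigma_m$. Hence in $\mathbb D$
$$-[\Delta_u(p)-\Delta_u(0)]/h=\varsigma t\,\xi p/\pi^2+O(\epsilon). \tag{14}$$
If $v\in\mathcal W_{m+1}$ has $v^-=u$ and $\xi'=\pi j_{m+1}$, then (5), (6) and (14) give
$$-[\Delta_v(p)-\Delta_u(0)]/h=\varsigma t\,\xi\xi'/\pi^2+O(\epsilon). \tag{15}$$
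With all signs frozen, both error terms are holomorphic, with the same bounds, for complex $|\xi|,|\xi'|\le2w$.

This holomorphy is used through a *multiplier bound*. If $g(\xi,\xi')$ is holomorphic in that bidisc, then
$$\big\|\big(e^{\pm itjj'}g(\pi j,\pi j')\big)_{j,j'}\big\|\le CS\sup|g|. \tag{16}$$
Indeed, the Taylor term $\xi^r\xi'^{r'}$ multiplies $F(\pm t)$ on both sides by diagonal matrices, and it contributes at most $2^{-r-r'}S\sup|g|$. The bound persists if $g$ also depends on the parities of $j$ and $j'$, by splitting the matrix into four blocks.

Let $X$ be the Banach space of families $b=(b_u)_{u\in\mathcal W_m}$ with
$$b_u(p)=\sum_{r\ge0}b_u^{(r)}(p/4w)^r,\qquad\|b\|=\sum_r\|b^{(r)}\|_{\ell^2}<\infty .$$
The constant families form a Euclidean subspace $X_0$ of dimension $2A^m$. Put $Ib=\sum_u[\sigma(u),\varphi_u,b_u]$. By (11),
$$MI=IL+R,\qquad\|R\|_{X\to\ell^1}\le K^Ch^{11/24}A^{m/2}, \tag{17}$$
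where
$$(Lb)_{\tilde u}(p)=\sum_{v^+=\tilde u}\omega_{\sigma(v)}\big(\sigma(v)q_v'(p)\big)^{1/2}e^{-i\Delta_v(p)/h}\,b_{v^-}(q_v(p)).$$
Here $v$ runs over $\mathcal W_{m+1}$, and $q_v$ is the solution of (4) in its last step.

Write $v=(j,z,j')$, with first letter $j$, middle word $z\in\mathcal W_{m-1}$ and last letter $j'$. The operator $L$ maps the $A$ components $(j,z)$ to the $A$ components $(z,j')$. As $z$ varies, each of these two groupings partitions $\mathcal W_m$. The sign $\varsigma$ depends only on $z$. Define $L_0:X\to X_0$ by
$$(L_0b)_{(z,j')}=K^{-1/2}\omega_{\sigma(v)}\sum_je^{i\varsigma tjj'}e^{-i\Delta_{(j,z)}(0)/h}\,b_{(j,z)}(\pi j').$$
Then $\sqrt K\|L_0\|\le S$. The restriction $B=\sqrt KL_0|_{X_0}$ consists of blocks $F(\pm t)$ multiplied by diagonal unitaries. It therefore has the singular values of $F(t)$, each repeated $2A^{m-1}$ times.

On the monomial $(p/4w)^r$, the blocks of $\sqrt K(L-L_0)$ are, up to the same diagonal unitaries, of the form (16) with
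$$g=\big(\sigma(v)Kq_v'\big)^{1/2}e^{O(\epsilon)}(q_v/4w)^r-(\xi'/4w)^r .$$
This follows from (15). By (5) and $|q_v|\le3w$, we have $|g|\le C\epsilon$ uniformly in $r$ and $p\in\mathbb D$. The Taylor coefficients of $g$ in $p/4w$ are thus bounded by $C\epsilon2^{-r'}$, $r'\ge0$. Summing (16) over them gives
$$\sqrt K\,\|L-L_0\|\le C\epsilon S. \tag{18}$$

The remainder $R$ includes the diffraction at the boundary. It cannot be dropped, since small perturbations can move the eigenvalues of a non-normal matrix far. I therefore follow it until it has become a sum of WKB states again.

Let $W_0$ be the identity on $\mathcal H$. For $1\le\ell\le m+1$, iteration of the main terms in Lemma 2 defines operators
$$W_\ell\delta_n=\sum_{u\in\mathcal W_{\ell-1}}[\sigma(u),\varphi_u^{hn},b_{u,n}],\qquad\sup_{\mathbb D}|b_{u,n}|\le CK^{-\ell/2}.$$
For $0\le\ell\le m$ they satisfy
$$MW_\ell=W_{\ell+1}+R_\ell,\qquad\|R_\ell\|_{\ell^1\to\ell^1}\le K^Ch^{11/24}(A/\sqrt K)^\ell. \tag{19}$$
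For $u\in\mathcal W_m$, the contraction rule gives $(\varphi_u^{hn}-\varphi_u)'=O(wK^{-m-1})$. The difference is real at $p=0$, so its imaginary part in $\mathbb D$ is $O(h\epsilon)$. Absorbing it into the amplitude gives
$$W_{m+1}=IE,\qquad\|E\|_{\ell^1\to X}\le CK^{-1/2}(A/K)^{m/2}. \tag{20}$$

On $Z=X\oplus\mathcal H^{m+1}$ define
$$\mathcal M(b,y_0,\dots,y_m)=\Big(Lb+Ey_m,\ Rb+\sum_{\ell=0}^mR_\ell y_\ell,\ y_0,\dots,y_{m-1}\Big),$$
$$\mathcal I(b,y_0,\dots,y_m)=Ib+\sum_{\ell=0}^mW_\ell y_\ell .$$
Equations (17), (19) and (20) give the exact identity
$$M\mathcal I=\mathcal I\mathcal M. \tag{21}$$
The map $\mathcal I$ is onto $\mathcal H$, because $W_0$ is the identity.

Give $Z$ the norm $\|b\|+\sum_\ell\beta_\ell\|y_\ell\|_1$, with
$$\beta_\ell=K(A/K)^{\ell/2}\big(K^{5/12}/\sqrt A\big)^{m-\ell}.$$
The shift of the $y_\ell$ then has norm $\rho=AK^{-11/12}$. The term $E$ has norm at most $CK^{-3/2}\le C\rho$. Each of the terms $R$ and $R_\ell$ has norm at most
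$$K^Ch^{11/24}K^{5m/12}\le K^{C'-m/24}\le\rho,$$
if $m_0$ is large enough. Together with (18), this gives
$$\sqrt K\,\|\mathcal M-L_0\oplus0\|\le C\big(\epsilon S+AK^{-5/12}\big)=C\mu s^2/S. \tag{22}$$

An eigenvalue of $\mathcal M$ could still be spurious, with its eigenvector in the kernel of $\mathcal I$. The next estimate excludes this for the dominant ones.

**Lemma 3.** *As a map into $\ell^2$, $\|\mathcal I\|\le CS$. Moreover, $\|Ib\|_2\ge cs\|b\|$ for $b\in X_0$.*

*Proof.* Consider the states $e_u=[\sigma(u),\varphi_u^{p_0},1]$ with $u\in\mathcal W_\ell$, $\ell\le m$, and a common $p_0$. Their squared norms are $O(A)$. To estimate overlaps, sum by parts using
$$e^{i\Phi_n}=\frac{e^{i\Phi_{n+1}}-e^{i\Phi_n}}{e^{i(\Phi_{n+1}-\Phi_n)}-1},$$
and note that $\chi^2$ has total variation $2$.

If the final signs differ, the phase increments are $\pi+O(w/K)$, with total variation $O(w/K)$. The overlap is then $O(h)$.

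Otherwise (7) applies. The increments are comparable to the small number $\Theta=|j_r-\tilde j_r|K^{r-\ell-1}$. By Cauchy's estimate their total variation is $O(\Theta)$. The overlap is then $O(h/\Theta)$.

Given $u$, $r$ and $\tilde j_r$, there are at most $A^{r-1}$ words $\tilde u$. The pairs with a given $r$ thus contribute at most
$$C\ln A\cdot hK^\ell(A/K)^{r-1}$$
to a row sum of the Gram matrix. Pairs with opposite signs contribute $O(hA^\ell)$. Recall that $hK^m\le\pi^2A$.

For $\ell<m$, the off-diagonal row sums are therefore $O(1)$, and the Gram matrix has norm $O(A)$. Expanding the amplitudes $b_{u,n}$ in powers of $p/4w$ gives
$$\|W_\ell\delta_n\|_2\le C(A/K)^{\ell/2}\le C\beta_\ell,\qquad 1\le\ell\le m.$$
For $\ell=0$ the final bound is immediate.

Now let $\ell=m$ and $p_0=0$. All pairs outside the blocks with a common $u^+=z$ contribute at most $CA^2\ln A/K$. By (10) this is $O(\mu s^2)$.

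Within such a block, replace the sum over $n$ by the integral over $[-w,w]$. The error in the Gram matrix is at most $K^C\delta$, which is also $O(\mu s^2)$ for large $m_0$. The resulting quadratic form is
$$\int_{-w}^w|f(p)|^2dp,\qquad f(p)=\sum_jb_{(j,z)}\,e^{-i\Delta_{(j,z)}(p)/h}.$$
Fix a real $|\alpha|\le\pi$. By (14) and (16), the vector $(f(\pi j'+\alpha))_{|j'|\le J}$ is obtained from $(b_{(j,z)})_j$ by a diagonal unitary followed by a matrix $F(\varsigma t)+O(\epsilon S)$. By (10), the singular values of this matrix lie in $[s/2,2S]$.

The intervals $\pi j'+[-\pi/4,\pi/4]$ are disjoint and lie in the window, while the intervals $\pi j'+[-\pi,\pi]$ cover it. Integration over $\alpha$ places the quadratic form between $cs^2$ and $CS^2$. The errors $O(\mu s^2)$ do not affect these bounds when $c_0$ is small. Hence
$$cs\|b\|\le\|Ib\|_2\le CS\|b\|,\qquad b\in X_0 .$$
The upper bound extends to $X$ by expansion in $p/4w$. ∎

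*Proof of the theorem.* Write $Z=X_0\oplus Z_1$, where $Z_1$ contains the nonconstant Taylor coefficients and all the $y_\ell$. By (22),
$$\sqrt K\,\mathcal M=\begin{pmatrix}B+e_{00}&H+e_{01}\\ e_{10}&e_{11}\end{pmatrix},\qquad\|H\|\le S,\quad\|e_{rr'}\|\le e_*=C\mu s^2/S .$$
The graph of $\Gamma:X_0\to Z_1$ is invariant if
$$\Gamma=(e_{10}+e_{11}\Gamma)B_\Gamma^{-1},\qquad B_\Gamma=B+e_{00}+(H+e_{01})\Gamma. \tag{23}$$
On the ball $\|\Gamma\|\le4e_*/s$, and for small $c_0$, we have
$$\|B_\Gamma-B\|\le9e_*S/s=O(\mu s)\le s/2 .$$
The right side of (23) therefore maps the ball to itself, with Lipschitz constant at most $18e_*S/s^2=O(\mu)$. Let $\Gamma$ be its fixed point and $Z_\Gamma$ the graph.

On $Z_\Gamma$, the operator $\sqrt K\mathcal M$ acts as $B_\Gamma$. On the quotient $Z/Z_\Gamma\simeq Z_1$ it acts as $e_{11}-\Gamma(H+e_{01})$, whose norm is $O(\mu s)$.

By Lemma 3,
$$\|\mathcal I(b,\Gamma b)\|_2\ge(cs-CSe_*/s)\|b\|\ge(c-C'\mu)s\|b\|.$$
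Thus $\mathcal I$ is injective on $Z_\Gamma$. By (21), $\mathcal V=\mathcal IZ_\Gamma$ is an invariant subspace of $M$ of dimension $2A^m$, and $\sqrt KM|_{\mathcal V}$ is similar to $B_\Gamma$.

The moduli of the eigenvalues of $B_\Gamma$ lie between its extreme singular values, which gives (9). Since $\|B^{-1}B_\Gamma-1\|=O(\mu)$, their geometric mean is $|\det F(t)|^{1/A}(1+O(\mu))$. This gives the mean escape rate.

Finally, $\mathcal I$ induces a bounded intertwining map from $Z/Z_\Gamma$ onto the finite-dimensional space $\mathcal H/\mathcal V$. This map has a bounded right inverse. The spectral radius of $\sqrt KM$ on $\mathcal H/\mathcal V$ is therefore $O(\mu s)$, which accounts for all remaining eigenvalues. ∎

The calculations in [3] use only states even in $n$. Reflection acts on $Z$ by $b_u(p)\mapsto b_{-u}(-p)$ and $y_\ell(n)\mapsto y_\ell(-n)$, where $-u$ has all letters reversed in sign. It is compatible with $\mathcal M$, with $\mathcal I$ and, by uniqueness, with $\Gamma$. Exactly two words are fixed, so the even sector contains $A^m+1$ of the resonances.

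The law (1) takes its simplest form when $w=\pi A/2$ and $N=2K^m$. Then $t=2\pi/A$, the matrix $F(t)/\sqrt A$ is the unitary discrete Fourier transform, and $s=S=\sqrt A$. Consequently
$$\mu\le C\big(mA/K+mA^3/K^2+\sqrt A\,K^{-5/12}\big).$$
By (8), $(N/2)^{d-1}=A^me^{O(m\eta)}$. The theorem now gives the following.

**Corollary 1.** *Fix $0<\nu<2/3$ and $0<\kappa<\min(1-\nu,\,2-3\nu)$. Let $K\to\infty$, with $A=K^{\nu+o(1)}$ odd, $a=\pi A/K$, $N=2K^m$ and $m_0\le m\le K^\kappa$. Then $d\to1+\nu$. For some $b_0=b_0(\nu,\kappa)>0$ and all large $K$, exactly*
$$N_\gamma=2A^m=(2+o(1))\,(N/2)^{d-1} \tag{24}$$
*resonances have $\gamma\le\gamma_c+b_0\ln K$. Every one of them satisfies $|\gamma-\gamma_c|\le K^{-b_0}$.*

At the upper end of this range, $K$ is only a power of $\ln N$. Besides the exponent and its prefactor, the corollary proves that the spectrum has a gap up to $\gamma_c-o(1)$ and that the whole band collapses onto $\gamma_c$.

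For a fixed window, $h$ need not be tuned. Define $m$ by $1\le t<K$. The Vandermonde formula gives
$$|\det F(t)|=\prod_{r=1}^{A-1}|2\sin(rt/2)|^{A-r}.$$
Thus $s$ is a continuous periodic function of $t$ with finitely many zeros per period.

Fix $0<\kappa<1/2$. The conditions $t\le K^{1-\kappa}$ and $s\ge K^{-\kappa/4}$ then hold on a fraction $1-\kappa-o(1)$ of $[1,K)$, measured in $\ln t$. Under these conditions and $m\le K^{\kappa/4}$, we have $\mu=O_A(K^{-\kappa/4})$ and $\mu s=O_A(K^{-\kappa/2})$. The resonances in (9) have $\gamma\le(1+\kappa/2)\ln K+O(1)$, while all others have $\gamma\ge(1+\kappa)\ln K-O_A(1)$. Together with (8), this proves the second consequence.

**Corollary 2.** *Fix $w$ satisfying (3) and $0<\kappa<1/2$, and put $\gamma_b=(1+3\kappa/4)\ln K$. As $K\to\infty$, uniformly for $m_0\le m\le K^{\kappa/4}$, a fraction at least $1-\kappa-o(1)$ of the values $h\in(\pi^2K^{-m-1},\pi^2K^{-m}]$, measured in $\ln h$, satisfy*
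$$N_\gamma=2A^m,\qquad 2/A-o(1)\le N_\gamma\,h^{d-1}\le2+o(1).$$

In this regime the distribution of $\gamma-\gamma_c$ is not independent of $N$. By the theorem, its mean is
$$\ln A-\tfrac2A\ln|\det F(t)|+o(1).$$
For $A=3$ this tends to $0$ at $t=2\pi/3$, and to $\ln3-\frac23\ln4>0$ at $t=\pi/2$. The corresponding matrix sizes differ only by a factor $4/3$.

In conclusion, the fractal Weyl law holds as an exact eigenvalue count for the strongly kicked rotator with sharp absorption. The result covers all limiting dimensions $1<d<5/3$, with $\hbar$ down to $\exp(-K^\kappa)$. Both restrictions come from the need to keep $mA\eta$ small, so that the stretching accumulated over $m$ kicks is the same for all orbits to relative accuracy $o(1/A)$. The constants have not been made explicit, and the theorem does not cover the value $K=7$ used in [3]. The limit $\hbar\to0$ at fixed $K$ and the dimensions $d\ge5/3$ remain open.

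---

[1] J. Sjöstrand, Duke Math. J. **60**, 1 (1990).

[2] W. T. Lu, S. Sridhar and M. Zworski, Phys. Rev. Lett. **91**, 154101 (2003).

[3] D. L. Shepelyansky, Phys. Rev. E **77**, 015202(R) (2008).

[4] F. Borgonovi, I. Guarneri and D. L. Shepelyansky, Phys. Rev. A **43**, 4517 (1991).

[5] H. Schomerus and J. Tworzydło, Phys. Rev. Lett. **93**, 154102 (2004).

[6] S. Nonnenmacher, J. Sjöstrand and M. Zworski, Ann. of Math. **179**, 179 (2014).

[7] S. Dyatlov and L. Jin, Commun. Math. Phys. **354**, 269 (2017).

[8] L. Vacossin, arXiv:2301.11077.

[9] T. Cunningham, arXiv:2602.20392.

[10] S. Nonnenmacher and M. Zworski, Commun. Math. Phys. **269**, 311 (2007).

[11] L. Ermann, arXiv:2611.28242.

[12] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[13] S. Nonnenmacher and M. Zworski, Acta Math. **203**, 149 (2009).

[14] F. Faure and M. Tsujii, Astérisque **375** (2015); arXiv:1206.0282.

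[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1990).
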